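\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\Sine}{\mathsf{Sine}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\sech}{sech}

\title{\large\bfseries EXACT SPACING ASYMPTOTICS FOR $\Sch_\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probabilities of large gaps, small clusters and atypical densities for the local eigenvalue limit of the critical one-dimensional Anderson model, as well as the asymptotics of its pair correlation function at zero and at infinity. The gap asymptotics answer a question of Kritchevski, Valk\'o and Vir\'ag.
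\end{abstract}

\section{Introduction}
\subsection{Setting and main results}

The point process $\Sch_\tau$ governs the eigenvalues of a weakly disordered wire whose length is comparable to the localisation length. Consider the operator
\[
(H_n\psi)_\ell=\psi_{\ell-1}+\psi_{\ell+1}+\frac{\sigma\omega_\ell}{\sqrt n}\,\psi_\ell,
\qquad 1\le \ell\le n,\qquad \psi_0=\psi_{n+1}=0,
\]
where the $\omega_\ell$ are independent with mean zero, variance one and bounded third absolute moments. Fix $0<|E|<2$ and put $\tau=\sigma^2/(1-E^2/4)$. Kritchevski--Valk\'o--Vir\'ag \cite{KVV} proved that the spectrum of $n(H_n-E)/\sqrt{1-E^2/4}$, after a deterministic shift, converges in law to
\[
\Sch_\tau=\{x\in\R:\varphi^{x/\tau}(\tau)\in2\pi\Z\}.
\]
Here the phases, which are strictly increasing in $x$, solve
\begin{equation}\label{eq:phase}
\mathrm d\varphi^x=x\dd t+\mathrm d\mathcal B+\Re\big[\ee^{-\ii\varphi^x}\dd\mathcal W\big],\qquad \varphi^x(0)=0,
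\end{equation}
where $\mathcal B$, $\sqrt2\,\Re\mathcal W$ and $\sqrt2\,\Im\mathcal W$ are independent standard Brownian motions. The law of $\Sch_\tau$ is $2\pi$-periodic, with intensity $\vartheta_{3\tau/2}(x)/(2\pi)$, where
\[
\vartheta_v(x)=\sum_{n\in\Z}\ee^{-vn^2/2+\ii nx}>0 .
\]
Translation by an independent uniform variable on $[0,2\pi]$ gives a stationary process $\Sch_\tau^*$. The same limit was obtained for continuum operators by Nakano \cite{Nakano} and Dumaz--Labb\'e \cite{DL}, and the eigenvectors were described by Rifkind--Vir\'ag \cite{RV}.

For the bulk limits of random matrix theory, the tails of the spacing distribution are known very precisely. The large gap expansion of the sine process goes back to Dyson \cite{Dyson}, and its constant term was established by Krasovsky \cite{Krasovsky} and Ehrhardt \cite{Ehrhardt}. For $\Sine_\beta$ at intensity $1/(2\pi)$, Valk\'o--Vir\'ag \cite{VVgap} showed that an interval of length $\lambda$ is empty with probability
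\begin{equation}\label{eq:sinegap}
(C_\beta+o(1))\,\lambda^{\frac14(\frac\beta2+\frac2\beta-3)}
\exp\Big(-\frac{\beta\lambda^2}{64}+\Big(\frac\beta8-\frac14\Big)\lambda\Big).
\end{equation}

For $\Sch_\tau$, rare events have been understood only on the logarithmic scale. The gap probability is $\exp(-(1+o(1))\lambda^2/(4\tau))$ by \cite[Theorem~12]{KVV}. After proving this, the authors ask for more precise asymptotics and for their comparison with \eqref{eq:sinegap}. Holcomb--Valk\'o \cite{HV} later established a large deviation principle, with speed $\lambda^2$, for the density of points in a long interval. For a short interval, \cite[Theorem~8]{KVV} bounds the probability of seeing two points by $\exp(-(1+o(1))\tau^{-1}\log^2\lambda)$. Han \cite{Han} proved bounds of the same kinds for related models. We know of no earlier determination of the true order of this level repulsion.

We obtain exact asymptotics in all three regimes. Let $N_\xi(\lambda)$ be the number of points of $\Sch_\tau$ in the interval of length $\lambda$ centred at $\xi$, and let $N(\lambda)$ be the corresponding number for $\Sch^*_\tau$. Throughout, $\tau>0$ is fixed.

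\begin{thm}\label{thm:gap}
Fix an integer $k\ge0$. As $\lambda\to\infty$, with relative errors $O(\lambda^{-1}\log\lambda)$ uniformly in $\xi$,
\begin{align*}
\Prob(N(\lambda)=k)&\sim 8\,\ee^{\tau/16}\Big(\frac{\tau}{\pi\lambda}\Big)^{3/2}
\frac1{k!}\Big(\frac{\lambda^{3/2}\ee^{2\lambda/\tau}}{\sqrt{\pi\tau}}\Big)^{k}
\exp\Big(-\frac{\lambda^2}{4\tau}+\Big(\frac2\tau-\frac14\Big)\lambda\Big),\\
\Prob(N_\xi(\lambda)=k)&\sim\vartheta_\tau\big(\xi-\pi(k+1)\big)\,\Prob(N(\lambda)=k).
\end{align*}
\end{thm}

For $k=0$, both terms in the exponential agree with \eqref{eq:sinegap} at $\beta=16/\tau$. The power of $\lambda$ does not: it equals $-3/2$ for every $\tau$, whereas in \eqref{eq:sinegap} it is at least $-1/4$. Moreover, for $\Sch_\tau$ and the interval $[0,\lambda]$ there is no limiting constant, because of the factor $\vartheta_\tau(\lambda/2-\pi)$.

\begin{thm}\label{thm:cluster}
Fix an integer $k\ge1$. For small $\lambda>0$, let $w>1$ solve $w\ee^{-w}=\lambda/(16k)$. As $\lambda\downarrow0$, with relative errors $O(w^{-1}\log w)$ uniformly in $\xi$,
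\begin{align*}
\Prob(N(\lambda)\ge k+1)&\sim\frac{(\tau/\pi)^{3/2}}{k^2w^2}
\exp\Big(-\frac{4k^2}{\tau}w(w-2)-w-\frac\tau{16}\Big),\\
\Prob(N_\xi(\lambda)\ge k+1)&\sim\vartheta_{3\tau/2}(\xi-\pi k)\,\Prob(N(\lambda)\ge k+1).
\end{align*}
\end{thm}

Since $w\sim\log(1/\lambda)$, the true repulsion exponent is four times the one in the bound of \cite{KVV}. The second formula shows that close pairs are most likely exactly where the intensity is smallest.

For the next statement, define for $\zeta>-1$
\[
\mathcal I(\zeta)=\int_\R\Big(\sqrt{1+\frac{\zeta}{1+x^2}}-1\Big)\dd x,
\qquad
\mathcal J(\zeta)=\frac{\zeta^2}8\int_\R\frac{x^2\dd x}{(1+x^2)^{3/2}(1+x^2+\zeta)^{5/2}}.
\]
The derivative $\mathcal I'$ decreases from $\infty$ to $0$, and $\mathcal I'(0)=\pi/2$.

\begin{thm}\label{thm:density}
Let $\lambda\to\infty$ with $k/\lambda$ in a compact subset of $(0,\infty)\setminus\{1/(2\pi)\}$. Put $j=k-1$ if $k>\lambda/(2\pi)$ and $j=k+1$ otherwise, and let $\zeta$ solve $\mathcal I'(\zeta)=\lambda/(4j)$. Then
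\[
\Prob(N(\lambda)=k)\sim\frac{2(\tau/\lambda)^{3/2}}{\pi\zeta^2\sqrt{2\pi j|\mathcal I''(\zeta)|}}
\exp\Big(\frac{\lambda^2\zeta}{4\tau}-\frac{j\lambda}\tau\mathcal I(\zeta)-\frac{j\tau}\lambda\mathcal J(\zeta)\Big).
\]
\end{thm}

Finally, we write the two-point correlation function of $\Sch^*_\tau$ at separation $\lambda$ as $\mathcal R_\tau(\lambda)/(4\pi^2)$.

\begin{thm}\label{thm:pair}
The function $\mathcal R_\tau$ exists and is real analytic on $(0,\infty)$. With $w$ as in Theorem~\ref{thm:cluster} for $k=1$,
\[
\mathcal R_\tau(\lambda)=
\begin{cases}
\big(1+O(w^{-1})\big)\dfrac{\sqrt{\pi/\tau}}{w^2}\exp\Big(-\dfrac4\tau w(w-2)+w-\dfrac\tau{16}\Big),&\lambda\downarrow0,\\[10pt]
\vartheta_\tau(\lambda)+O(\lambda^{-1}),&\lambda\to\infty.
\end{cases}
\]
\end{thm}

An exact formula for $\mathcal R_\tau$ is given in \eqref{eq:G}. Its oscillations persist at infinity, in contrast with those of $\Sine_\beta$ \cite{QV}. We do not treat the crossovers between the regimes above, or the band centre $E=0$, where the limit process is different.

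\subsection{On the proof}

We use the parameters
\[
\kappa=\frac\lambda\tau,\qquad T=\frac\tau2 .
\]
The difference of the phases at the two ends of the interval is a time-homogeneous diffusion, and its passage times $S_1,S_2,\ldots$ through $2\pi,4\pi,\ldots$ form a random walk. We show that $N(\lambda)$ has exactly the law of the number of points in $[0,T]$ of the stationary renewal process with steps distributed as $S_1$. Furthermore,
\[
\E\,\ee^{-sS_1}=\frac1{D(s,\kappa)},\qquad D(s,\kappa)=\prod_{n\ge0}\Big(1+\frac s{\mu_n}\Big),
\]
where $\mu_0<\mu_1<\cdots$ are the eigenvalues of the deterministic operator
\begin{equation}\label{eq:H}
\mathcal H=\frac12\Big(-\frac{\mathrm d^2}{\mathrm dy^2}+\kappa^2\cosh^2y+2\kappa\sinh y+\frac14+\frac14\sech^2y\Big)
\quad\text{on }L^2(\R).
\end{equation}

Each theorem comes from a different part of the $s$-plane. Large gaps are controlled by the first zero of $D$, which we locate with an explicit approximate ground state. Clusters come from a saddle point at $s\asymp\log^2\kappa$, and atypical densities from one at $|s|\asymp\kappa^2$. The oscillations of $\mathcal R_\tau$ come from the roots of $D=1$ near $2\ii\kappa\Z$. For the theta factors, we use that the average of the two phases is Gaussian given the path of their difference, with a variance that concentrates on the rare event in question.

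Several ingredients come from earlier work. The relative phase and the coordinate $y$ are those of \cite{VVcarousel,KVV}, and Holcomb--Valk\'o \cite{HV} base their large deviation principle on exponential moments of these passage times. Counting eigenvalues by renewals is classical for potentials of white noise type \cite{FL,McKean,Texier}, and so is the representation of diffusion hitting times as sums of exponential variables \cite{Kent}. Our approximate ground state plays the role of the change of drift in \cite{VVgap}.

Constants $c,C$ and those in $O(\cdot)$ may depend on $\tau$, and on $k$ when $k$ is fixed.

\paragraph{AI use statement} This paper, including its proofs, was produced by an AI system.

\section{The renewal representation}\label{sec:renewal}
\subsection{Counts and passage times}

For a standard Brownian motion $B$, let
\begin{equation}\label{eq:alpha}
\mathrm d\alpha_u=2\kappa\dd u+2\sin(\alpha_u/2)\dd B_u,\qquad\alpha_0=0,
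\end{equation}
and let $S_j$ be the hitting time of $2\pi j$. For integers $j,k\ge0$, put
\begin{gather*}
m_j=\E(T-S_j)_+,\qquad \bar m_j=\E(S_j-T)_+,\qquad V=\tau+\int_0^T\cos^2(\alpha_u/2)\dd u,\\
r_k=\min\big(\pi,(\alpha_T/2-\pi k)_+\big),\qquad \bar r_k=\pi-r_k .
\end{gather*}

\begin{prop}\label{prop:count}
The increments $S_{j+1}-S_j$ are independent and identically distributed, with mean $\pi/\kappa$. For $k\ge0$,
\begin{equation}\label{eq:renewal}
\Prob(N\ge k+1)=\frac{\E r_k}\pi=\frac\kappa\pi(m_k-m_{k+1}),\qquad
\Prob(N\le k)=\frac{\E \bar r_k}\pi=\frac\kappa\pi(\bar m_{k+1}-\bar m_k),
\end{equation}
and
\begin{equation}\label{eq:theta}
\begin{aligned}
\Prob(N_\xi\ge k+1)&=\E\int_{-r_k}^{r_k}\vartheta_V(\xi-\pi k+x)\frac{\mathrm dx}{2\pi},\\
\Prob(N_\xi\le k)&=\E\int_{-\bar r_k}^{\bar r_k}\vartheta_V(\xi-\pi(k+1)+x)\frac{\mathrm dx}{2\pi}.
\end{aligned}
\end{equation}
\end{prop}

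\begin{proof}
Let $\varphi_\pm=\varphi^{(\xi\pm\lambda/2)/\tau}$, with difference $\gamma=\varphi_+-\varphi_-$ and average $\eta$. The process $\mathcal Z=\int\ee^{-\ii\eta}\dd\mathcal W$ is a copy of $\mathcal W$ independent of $\mathcal B$, and \eqref{eq:phase} gives
\[
\mathrm d\gamma=\kappa\dd t+2\sin(\gamma/2)\dd\Im\mathcal Z,\qquad
\mathrm d\eta=\frac\xi\tau\dd t+\mathrm d\mathcal B+\cos(\gamma/2)\dd\Re\mathcal Z .
\]
Thus $\alpha_u=\gamma(2u)$ solves \eqref{eq:alpha} and is a function of $\Im\mathcal Z$ alone. Given $\alpha$, the variable $\eta(\tau)$ is normal with mean $\xi$ and variance $V$. The count $N_\xi$ is the number of points of $2\pi\Z$ within distance $\alpha_T/2$ of $\eta(\tau)$. Up to a null event, it is at least $k+1$ if and only if $\eta(\tau)$ lies within distance $r_k$ of $\pi k+2\pi\Z$. This proves \eqref{eq:theta}. Averaging over $\xi$ replaces $\vartheta_V$ by $1$.

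Multiples of $2\pi$ are constant solutions of \eqref{eq:alpha} with $\kappa=0$. By comparison, $\alpha\ge2\pi j$ after time $S_j$. Optional stopping for $\alpha_u-2\kappa u$ gives $\E S_1=\pi/\kappa$. Periodicity and the strong Markov property show that $\alpha_{S_j+\cdot}-2\pi j$ is a copy of $\alpha$, independent of the past. Finally,
\[
2\E r_k=\E\big[\alpha_{T\wedge S_{k+1}}-\alpha_{T\wedge S_k}\big]=2\kappa\,\E[T\wedge S_{k+1}-T\wedge S_k].
\]
Writing $T\wedge S_j=T-(T-S_j)_+=S_j-(S_j-T)_+$ yields \eqref{eq:renewal}.
\end{proof}

\subsection{The spectral determinant}

On $0<\alpha<2\pi$ we use the coordinates $x=-\cot(\alpha/2)=\sinh y$, so that $\sin(\alpha/2)=\sech y$. The generator of \eqref{eq:alpha} becomes
\[
\mathcal L=\frac12\partial_x(1+x^2)\partial_x+\kappa(1+x^2)\partial_x=\frac12\partial_y^2+U'(y)\partial_y,
\qquad U(y)=\kappa\sinh y+\frac12\log\cosh y .
\]
Computing $U'^2+U''$ shows that $\ee^U\mathcal L\ee^{-U}=-\mathcal H$.

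For $\Re\kappa>0$ and $s\in\C$, define $f=f_s$ by iterating
\begin{equation}\label{eq:volterra}
f(x)=1+2s\int_{-\infty}^x\frac{\mathrm dz}{1+z^2}\int_0^\infty\ee^{-2\kappa t}f(z-t)\dd t .
\end{equation}
The $n$th term is bounded by $(|s|/\Re\kappa)^n(\pi/2+\arctan x)^n/n!$. Hence $f$ and $(1+x^2)f'$ are bounded, $\mathcal Lf=sf$, and
\[
D(s,\kappa)=f_s(+\infty)
\]
is holomorphic in both variables. Reduction of order gives a second solution asymptotic to $\ee^{-2\kappa x}/x^2$ at $-\infty$. Therefore \emph{every solution bounded at $-\infty$ is a multiple of $f$}.

The following Liouville--Green estimate is proved by the standard method of \cite[Chapter~6]{Olver}. Square roots and logarithms are principal, and we write
\[
\nu=\sqrt{2s+1/4}.
\]

\begin{lem}\label{lem:LG}
There is an absolute constant $C_0$ such that, uniformly for $|\arg\kappa|\le\pi/8$, $\Re s\ge0$ and $R=|\kappa|+|\nu|\ge C_0$,
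\[
D(s,\kappa)=\ee^{I+O(1/R)},\qquad I=\int_\R\Big(\sqrt{\nu^2+\kappa^2\cosh^2y}-\kappa\cosh y\Big)\dd y .
\]
If in addition $|\nu|\ge2|\kappa|$, then
\begin{equation}\label{eq:small}
D(s,\kappa)=\Big(\frac{4\nu}{\ee\kappa}\Big)^{2\nu}\exp\big(O(|\kappa|+|\nu|^{-1})\big).
\end{equation}
\end{lem}

\begin{proof}
Put $p=\sqrt{\nu^2+\kappa^2\cosh^2y}$ and $P=\sqrt{p^2+2\kappa\sinh y}$. The assumptions give $|\arg p|\le\pi/4$ and $|p|\asymp|\nu|+|\kappa|\cosh y$. Thus $P=p(1+O(1/R))$ and $\Re P>0$. The function $\psi=\ee^Uf$ satisfies $\psi''=(P^2+\frac14\sech^2y)\psi$. Set
\[
\chi=P^{-1/2}\exp\int_0^yP,\qquad
\varepsilon=\frac{\sech^2y}{4P}-P^{-1/2}(P^{-1/2})''.
\]
Then $\chi g$ solves the equation for $\psi$ provided that
\[
g(y)=1+\frac12\int_{-\infty}^y\Big(1-\ee^{-2\int_z^yP}\Big)\varepsilon(z)g(z)\dd z .
\]
The first two derivatives of $P^2$ are $O(|\kappa p|\cosh y)$. Consequently
\[
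|\varepsilon|\le C\Big(\frac{\sech^2y}R+\frac{|\kappa|\cosh y}{|p|^2}\Big),
\qquad\text{where}\qquad
\int_\R\frac{|\kappa|\cosh y}{|p|^2}\dd y\le\frac CR .
\]
Iteration produces a solution with $g(-\infty)=1$ and $g(+\infty)=1+O(1/R)$.

For fixed parameters, $P=\kappa\cosh y+\tanh y+O(\ee^{-|y|})$. So $\ee^{-U}\chi$ has nonzero limits at $+\infty$ and $-\infty$, whose ratio is $\exp\int_\R(P-\kappa\cosh y-\tanh y)\dd y$. In particular $\ee^{-U}\chi g$ is a multiple of $f$, and
\[
D=g(+\infty)\exp\int_0^\infty\big(P(y)+P(-y)-2\kappa\cosh y\big)\dd y .
\]
Since $P(y)+P(-y)=2p+O(|\kappa|\cosh y/|p|^2)$, the first claim follows.

The function $u\mapsto\sqrt{\nu^2+u^2}-u$ has bounded derivative on the ray through $\kappa$. Replacing $\cosh y$ by $\ee^{|y|}/2$ therefore changes $I$ by $O(|\kappa|)$. The resulting integral equals
\[
2\Big[\sqrt{\nu^2+u^2}-u-\nu\log\frac{\nu+\sqrt{\nu^2+u^2}}u\Big]_{u=\kappa/2}^{\infty}
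=2\nu\log\frac{4\nu}{\ee\kappa}+O(|\kappa|),
\]
which proves \eqref{eq:small}.
\end{proof}

Now let $\kappa>0$, and put $\Sigma(x)=\int_x^\infty\ee^{-2\kappa z}(1+z^2)^{-1}\dd z$. Since $\ee^{2\kappa x}\Sigma(x)$ is integrable, the equation
\[
f^+_s(x)=\Sigma(x)+2s\int_x^\infty\big(\Sigma(x)-\Sigma(z)\big)\ee^{2\kappa z}f_s^+(z)\dd z
\]
can be solved by iteration. Its solution satisfies $\mathcal Lf^+_s=sf^+_s$ and, as $x\to+\infty$,
\begin{equation}\label{eq:fplus}
f^+_s(x)\sim\frac{\ee^{-2\kappa x}}{2\kappa x^2},\qquad \ee^{2\kappa x}(1+x^2)(f^+_s)'(x)\to-1 .
\end{equation}

\begin{prop}\label{prop:det}
Let $\kappa>0$. The eigenvalues of $\mathcal H$ are positive, $D(s,\kappa)=\prod_{n\ge0}(1+s/\mu_n)$, and $\E\,\ee^{-sS_1}=1/D(s,\kappa)$ for $\Re s>-\mu_0$. In particular,
\begin{equation}\label{eq:gamma}
S_j\overset{\mathrm d}=\sum_{n\ge0}\frac{\Gamma_n}{\mu_n},
\end{equation}
where the $\Gamma_n$ are independent Gamma variables of shape $j$ and rate one. Moreover,
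\begin{equation}\label{eq:Dprime}
\partial_sD(-\mu_n,\kappa)=2\int_\R\ee^{2\kappa x}f_{-\mu_n}f^+_{-\mu_n}\dd x .
\end{equation}
\end{prop}

\begin{proof}
For $s,s_0\in\C$, consider
\[
W(x)=\ee^{2\kappa x}(1+x^2)\big(f_s'f^+_{s_0}-f_s(f_{s_0}^+)'\big).
\]
We have $W'=2(s-s_0)\ee^{2\kappa x}f_sf_{s_0}^+$, and $W(+\infty)=D(s,\kappa)$ by \eqref{eq:fplus}. Taking $s_0=s$ shows that $D(s,\kappa)=0$ if and only if $f_s$ and $f_s^+$ are proportional. The functions $\ee^Uf_s$ and $\ee^Uf_s^+$ are square integrable in $y$ near $-\infty$ and $+\infty$ respectively, and $\mathcal H$ is in the limit point case at both ends. Hence the zeros of $D$ are exactly the points $-\mu_n$. If $s_0=-\mu_n$, then $W(-\infty)=0$. Integrating $W'$ and letting $s\to s_0$ gives \eqref{eq:Dprime}, which also shows that the zeros are simple.

By \eqref{eq:volterra}, $D(0,\kappa)=1$ and the Taylor coefficients of $D$ in $s$ are positive. So $\mu_0>0$, and $|D(s,\kappa)|\le D(|s|,\kappa)$. By \eqref{eq:small}, the order of $D$ is at most $1/2$, and Hadamard's theorem gives the product.

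Let $s\ge0$, and regard $f_s$ as a continuous function $F$ of $\alpha\in[0,2\pi]$. Started from $\delta\in(0,2\pi)$, the diffusion stays positive, by comparison with the case $\kappa=0$. Thus $\ee^{-su}F(\alpha_u)$ is a bounded martingale up to the hitting time of $2\pi$, whose Laplace transform is therefore $F(\delta)/F(2\pi)$. Started from zero, the diffusion reaches $\delta$ in mean time $\delta/(2\kappa)$. Letting $\delta\downarrow0$ gives $\E\,\ee^{-sS_1}=1/D(s,\kappa)$. This implies \eqref{eq:gamma}, and with it the identity for $\Re s>-\mu_0$.
\end{proof}

\section{Large gaps}\label{sec:gap}

The tail of \eqref{eq:gamma} is determined by $\mu_0$ and by
\[
\Lambda=\frac1{\partial_sD(-\mu_0,\kappa)}=\mu_0\prod_{n\ge1}\frac{\mu_n}{\mu_n-\mu_0}.
\]
In this section we write $\epsilon=\kappa^{-1}\log\kappa$.

\begin{lem}\label{lem:ground}
As $\kappa\to\infty$,
\[
\mu_0=\frac{\kappa^2+\kappa}2-\frac18+O(\epsilon),\qquad
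\Lambda=\frac{2\kappa^{3/2}\ee^{2\kappa}}{\sqrt\pi}\big(1+O(\epsilon)\big),\qquad
\sum_{n\ge1}\frac1{\mu_n-\mu_0}=O(\epsilon).
\]
\end{lem}

\begin{proof}
Formula \eqref{eq:Dprime} involves the behaviour of the ground state at both infinities. We therefore need an approximation whose relative error is small on the whole line.

\textbf{Step 1. An approximate ground state.} Put
\[
\phi(y)=\frac{\ee^{-\kappa(\cosh y-1)-y}}{\cosh(y/2)},\qquad
a(y)=-\frac{\phi'(y)}{\phi(y)}=\kappa\sinh y+1+\frac12\tanh\frac y2 .
\]
Using $\phi''/\phi=a^2-a'$ and $\sinh y\tanh(y/2)=\cosh y-1$, we find
\[
2\mathcal H\phi=(\kappa^2+\kappa+Q)\phi,\qquad Q(y)=\frac14\sech^2y-\frac12\Big(1+\tanh\frac y2\Big)^2 .
\]
The function $Q$ is bounded and independent of $\kappa$, with $Q(0)=-1/4$. By Laplace's method,
\begin{equation}\label{eq:laplace}
\int_\R\phi^2=\sqrt{\pi/\kappa}\,\big(1+O(\kappa^{-1})\big),\qquad
\frac{\int Q\phi^2}{\int\phi^2}=-\frac14+O(\kappa^{-1}).
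\end{equation}
From $f_s(-\infty)=1$ and \eqref{eq:fplus} we also have
\begin{equation}\label{eq:limits}
\lim_{y\to-\infty}\frac{\ee^Uf_s}\phi=\frac{\ee^{-\kappa}}{2\sqrt2},\qquad
\lim_{y\to+\infty}\frac{\ee^Uf_s^+}\phi=\frac{\ee^{-\kappa}}{\sqrt2\,\kappa}.
\end{equation}

\textbf{Step 2. Comparison with the true ground state.} Write the positive ground state of $\mathcal H$ as $\phi h$. It is proportional to both $\ee^Uf_{-\mu_0}$ and $\ee^Uf^+_{-\mu_0}$. By \eqref{eq:limits}, $h$ has finite limits at $\pm\infty$, and we normalise it so that $\sup h=1$. With $b=2\mu_0-\kappa^2-\kappa$, the eigenvalue equation reads
\[
(\phi^2h')'=(Q-b)\phi^2h .
\]
The right side is integrable, so $\phi^2h'$ has limits at $\pm\infty$. They vanish because $h$ is bounded. It follows that
\begin{equation}\label{eq:b}
b=\frac{\int Q\phi^2h}{\int\phi^2h},
\end{equation}
and in particular that $|Q-b|\le C$.

Let $y_*$ be the zero of $a$. Since $a'\ge\kappa\cosh y$, we have $|a(y)|\ge2\kappa\sinh(|y-y_*|/2)$. For $y>y_*$ and $z\ge0$ we also have $\phi^2(y+z)\le\phi^2(y)\ee^{-2a(y)z-\kappa z^2}$. Hence
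\[
|h'(y)|\le\frac C{\phi^2(y)}\int_y^\infty\phi^2\le C\min\Big(\frac1{\sqrt\kappa},\frac1{\kappa\sinh(|y-y_*|/2)}\Big).
\]
The same bound holds for $y<y_*$, by integrating from $-\infty$. Thus $\int|h'|=O(\epsilon)$, and $h=1+O(\epsilon)$ uniformly on $\R$. The expansion of $\mu_0$ follows from \eqref{eq:laplace} and \eqref{eq:b}. Since $\ee^{2\kappa x}\dd x=\ee^{2U}\dd y$, formulas \eqref{eq:Dprime} and \eqref{eq:limits} give
\[
\frac1\Lambda=\frac{\ee^{-2\kappa}}{2\kappa}\,\frac{\int\phi^2h^2}{h(-\infty)h(+\infty)}
=\frac{\sqrt\pi\,\ee^{-2\kappa}}{2\kappa^{3/2}}\big(1+O(\epsilon)\big).
\]

\textbf{Step 3. The higher eigenvalues.} Let $\sinh y_0=-1/\kappa$ and $z=y-y_0$. Then $(\kappa\sinh y+1)^2\ge4\kappa^2\sinh^2(z/2)$, so that
\[
2\mathcal H-\kappa^2+1\ge-\partial_z^2+\kappa^2\big(z^2+z^4/12\big).
\]
Comparison with the harmonic and quartic oscillators gives
\[
2\mu_n-\kappa^2+1\ge\max\big((2n+1)\kappa,\;c\kappa^{2/3}n^{4/3}\big).
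\]
As $2\mu_0-\kappa^2=\kappa+O(1)$, we get $\mu_n-\mu_0\ge c\max(n\kappa,\kappa^{2/3}n^{4/3})$ for $n\ge1$. Summing the reciprocals separately over $n\le\kappa$ and $n>\kappa$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\textbf{Step 1. The stationary process.} Fix $j\ge1$. In \eqref{eq:gamma}, condition on $Y=\sum_{n\ge1}\Gamma_n/\mu_n$, and tilt the law of $Y$ by $\ee^{\mu_0Y}$. This shows that $S_j$ has density
\[
p_j(t)=\frac{\Lambda^j\ee^{-\mu_0t}}{(j-1)!}\,\E\big[(t-\widetilde Y)^{j-1};\,\widetilde Y<t\big],
\qquad \widetilde Y=\sum_{n\ge1}\frac{\Gamma_n}{\mu_n-\mu_0}.
\]
By Lemma~\ref{lem:ground}, $\E\widetilde Y=O(\epsilon)$. Hence, uniformly for $t\ge T$,
\begin{equation}\label{eq:pj}
p_j(t)=\frac{\Lambda^jt^{j-1}\ee^{-\mu_0t}}{(j-1)!}\big(1+O(\epsilon)\big).
\end{equation}
We integrate against $(t-T)_+$ and use \eqref{eq:renewal}. Since $\Lambda$ is exponentially large,
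\begin{equation}\label{eq:Nk}
\Prob(N\le k)=\frac\kappa\pi\,\frac{\Lambda^{k+1}T^k\ee^{-\mu_0T}}{k!\,\mu_0^2}\big(1+O(\epsilon)\big),
\end{equation}
and $\Prob(N\le k-1)$ is exponentially smaller. Substituting the values of $\Lambda$ and $\mu_0$ gives the first formula of the theorem.

\textbf{Step 2. The theta factor.} Put $A=V-\tau$ and $\bar r=\bar r_k$. The function $(v,x)\mapsto\vartheta_v(x)$ is Lipschitz, bounded, and bounded away from zero on $[\tau,3\tau/2]\times\R$. By \eqref{eq:renewal} and \eqref{eq:theta}, it is enough to prove that
\[
\E[\bar r(\bar r+A)]=O(\epsilon)\,\E\bar r .
\]
Let $\delta=32\epsilon$ and $\ell=2\pi(k+1)$. Both $\bar r$ and $A$ are bounded, and $\bar r\le(\ell-\alpha_T)_+$. So it suffices to show that the events $\{\alpha_T<\ell,\ A>\delta\}$ and $\{\alpha_T\le\ell-\delta\}$ have probability $O(\kappa^{-1})\,\E\bar r$.

The stochastic exponential of $-\kappa\int\sin(\alpha/2)\dd B$ has mean one. By \eqref{eq:alpha}, its value at time $T$ is $\exp(-\kappa\alpha_T/2+\kappa^2(T+A)/2)$. Therefore
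\[
\Prob(\alpha_T<\ell,\ A>\delta)\le\exp\big(\kappa\ell/2-\kappa^2T/2-16\kappa\log\kappa\big).
\]
This is small enough, because $\E\bar r\ge\exp(-\kappa^2T/2-C\kappa)$ by \eqref{eq:Nk}.

Next, start the diffusion at $\ell-\delta$. Until it leaves $(\ell-2\delta,\ell)$, its noise coefficient is at most $2\delta$ in absolute value. In time $\delta/(8\kappa)$ the drift moves it by $\delta/4$. By Doob's inequality, it stays in that interval for this long with probability at least $1/2$ when $\kappa$ is large. The strong Markov property, \eqref{eq:pj} and \eqref{eq:Nk} now give
\[
\Prob(\alpha_T\le\ell-\delta)\le2\,\Prob\Big(S_{k+1}>T+\frac\delta{8\kappa}\Big)
\le C\kappa\,\ee^{-\kappa\delta/16}\,\E\bar r=C\kappa^{-1}\E\bar r .\qedhere
\]
\end{proof}

\section{Level repulsion}\label{sec:cluster}

By Proposition~\ref{prop:det} and Laplace inversion, for any $s_0>0$,
\begin{equation}\label{eq:inversion}
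m_k=\frac1{2\pi\ii}\int_{\Re s=s_0}\frac{\ee^{sT}\dd s}{s^2D(s,\kappa)^k}.
\end{equation}
Fix $k\ge1$, and let $w$ be as in Theorem~\ref{thm:cluster}. In view of \eqref{eq:small}, define
\[
\Phi(\nu)=\frac{T\nu^2}2-2k\nu\log\frac{4\nu}{\ee\kappa},\qquad
\nu_0=\frac{4kw}\tau,\qquad s_0=\frac{\nu_0^2}2-\frac18 .
\]
The definition of $w$ says that $\log(4\nu_0/\kappa)=w$. Consequently
\[
\Phi'(\nu_0)=0,\qquad\Phi(\nu_0)=-\frac{4k^2}\tau w(w-2).
\]

\begin{lem}\label{lem:saddle}
Let $d\in\{0,2\}$, and suppose that $K(s)=\nu^dD(s,\kappa)^{-k}(1+O(w^{-1}))$ uniformly on $\Re s=s_0$. Then, as $\lambda\downarrow0$,
\[
\frac1{2\pi\ii}\int_{\Re s=s_0}\frac{\ee^{sT}K(s)}{s^2}\dd s
=\frac{4\nu_0^{d-3}}{\sqrt{\pi\tau}}\,\ee^{\Phi(\nu_0)-\tau/16}\big(1+O(w^{-1})\big).
\]
\end{lem}

\begin{proof}
Write $s=s_0+\ii\nu_0u$, so that $\nu^2=\nu_0^2+2\ii\nu_0u$. By \eqref{eq:small}, the integrand equals $s^{-2}\nu^d\ee^{\Phi(\nu)-\tau/16}(1+O(w^{-1}))$. For $u\ge0$ let $\theta=\arg\nu\in[0,\pi/4)$. Since $|\nu|\ge\nu_0$ and $\theta\cos\theta\le\sin\theta$,
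\[
\frac{\mathrm d}{\mathrm du}\Re\Big(\nu\log\frac{4\nu}{\ee\kappa}\Big)
=\frac{\nu_0}{|\nu|}\Big(\sin\theta\log\frac{4|\nu|}\kappa-\theta\cos\theta\Big)
\ge(w-1)\frac{\mathrm d\Re\nu}{\mathrm du}.
\]
Also, $\Re\nu^2$ is constant on the contour. By conjugation symmetry we obtain, for all real $u$,
\[
\Re\Phi(\nu)-\Phi(\nu_0)\le-2k(w-1)(\Re\nu-\nu_0)\le-c\min\big(u^2,w^{3/2}|u|^{1/2}\big).
\]
The range $|u|>w^{1/4}$ is therefore negligible. On the remaining range, $\nu-\nu_0=\ii u+O(u^2/w)$ and $\Phi''=T+O(w^{-1})$. Hence
\[
\frac{\nu^d}{s^2}\ee^{\Phi(\nu)}=4\nu_0^{d-4}\,\ee^{\Phi(\nu_0)-Tu^2/2}\Big(1+O\Big(\frac{1+|u|^3}w\Big)\Big).
\]
Integrating against $\nu_0\dd u/(2\pi)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
\textbf{Step 1. The stationary process.} Lemma~\ref{lem:saddle} with $d=0$ evaluates \eqref{eq:inversion}. Applied with $k+1$ in place of $k$, it shows that $m_{k+1}\le\ee^{-cw^2}m_k$. By \eqref{eq:renewal},
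\begin{equation}\label{eq:cluster}
\Prob(N\ge k+1)=\frac\kappa\pi\,\frac{4\,\ee^{\Phi(\nu_0)-\tau/16}}{\nu_0^3\sqrt{\pi\tau}}\big(1+O(w^{-1})\big).
\end{equation}
Substituting $\kappa=4\nu_0\ee^{-w}$ gives the first formula of the theorem.

For the second formula, write $r=r_k$ and note that $r>0$ only if $S_k<T$. On this event, $3\tau/2-V=A_1+A_2$, where $A_1$ and $A_2$ are the integrals of $\sin^2(\alpha_u/2)$ over $[0,S_k]$ and $[S_k,T]$. By \eqref{eq:theta}, it is enough to prove
\[
\E[r(r+A_1+A_2)]=O(w^{-1}\log w)\,\E r .
\]

\textbf{Step 2. After the last passage.} Since $|2\sin(\alpha/2)|\le\alpha$, It\^o's formula and induction on $n$ give $\E\alpha_t^n\le C_n(\kappa t)^n$ for $t\le T$. We apply this to $\alpha_{S_k+t}-2\pi k$. With H\"older's inequality it yields
\[
\E[r(r+A_2)]\le C\kappa^2m_k\le C\kappa\,\E r .
\]

\textbf{Step 3. Before the last passage.} Let $L=\log(1/\kappa)$. Choose a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le2$ that equals $1$ for $|y|\le L-1$ and vanishes for $|y|\ge L$. Put
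\[
\rho(y)=\nu_0\chi(y)\big(1-\tfrac12\sech^2y\big),\qquad F=\exp\int_{-\infty}^y\rho .
\]
As a function of $\alpha\in[0,2\pi]$, $F$ is smooth, with $F(0)=1$ and $F(2\pi)\ge\ee^{\nu_0(2L-3)}$. Since $|U'|\le2$ on the support of $\rho$,
\[
\frac{\mathcal LF}F=\frac{\rho^2+\rho'}2+U'\rho\le\frac{\nu_0^2}2-\frac38\nu_0^2\sin^2\frac\alpha2+C\nu_0 .
\]
Optional stopping for the associated positive supermartingale gives
\[
\E\exp\Big(\frac38\nu_0^2\int_0^{S_1}\sin^2\frac{\alpha_u}2\dd u-\Big(\frac{\nu_0^2}2+C\nu_0\Big)S_1\Big)\le\ee^{-\nu_0(2L-3)}.
\]
The $k$ passages are independent, so Markov's inequality gives, for $\delta>0$,
\begin{align*}
\Prob(S_k\le T,\ A_1>\delta)&\le\exp\big(T\nu_0^2/2-2k\nu_0L+C\nu_0-\tfrac38\nu_0^2\delta\big)\\
&\le\exp\big(\Phi(\nu_0)+Cw\log w-cw^2\delta\big).
\end{align*}
By \eqref{eq:cluster}, $\E r=\exp(\Phi(\nu_0)+O(w))$. Taking $\delta$ to be a large multiple of $w^{-1}\log w$, we obtain $\E[rA_1]\le2\delta\,\E r$. Together with Step~2, this completes the proof.
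\end{proof}

\section{Atypical densities and the pair correlation}\label{sec:riccati}

The remaining large-$\kappa$ estimates need more precision than Lemma~\ref{lem:LG} provides. Write $\Delta=1+x^2$. As long as $f_s$ does not vanish, $v=\Delta f_s'/f_s$ satisfies
\begin{equation}\label{eq:riccati}
v'+2\kappa v+\frac{v^2}\Delta=2s,\qquad v(-\infty)=\frac s\kappa .
\end{equation}
Conversely, if $v$ is a bounded solution, then $\exp\int_{-\infty}^xv/\Delta$ is a bounded solution of $\mathcal Lf=sf$ and so equals $f_s$. In that case
\[
D(s,\kappa)=\ee^{Z(s)},\qquad Z(s)=\int_\R\frac{v}{\Delta}\dd x .
\]

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\textbf{Step 1. Expansion of the determinant.} Let $s=\kappa^2\zeta/2$, with $\zeta$ in a compact subset of $(-1,\infty)$. The function $g=\sqrt{1+\zeta/\Delta}$ is bounded away from zero. Define
\[
v_0=\Delta(g-1),\qquad v_1=-\frac{v_0'}{2g}=-\frac{x(g-1)^2}{2g^2},\qquad v_2=-\frac{v_1'+v_1^2/\Delta}{2g}.
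\]
These functions and their derivatives are bounded. The combination $\tilde v=\kappa v_0+v_1+v_2/\kappa$ tends to $s/\kappa$ at $-\infty$ and satisfies \eqref{eq:riccati} up to a uniform error $O(\kappa^{-1})$. Hence $d=v-\tilde v$ obeys
\[
d'+\big(2\kappa g+O(1)\big)d+d^2/\Delta=O(\kappa^{-1}),\qquad d(-\infty)=0 .
\]
If $C$ is large enough, then for large $\kappa$ the signs of $d$ and $d'$ are opposite whenever $|d|=C\kappa^{-2}$. So $|d|\le C\kappa^{-2}$ on $\R$. Since $v_1$ is odd, it does not contribute to $Z$. An integration by parts, using $(g\Delta)'=x(g+1/g)$, gives
\[
\int_\R\frac{v_2}\Delta\dd x=\int_\R\frac{x^2(g^2-1)^2}{8g^5\Delta^2}\dd x=\mathcal J(\zeta).
\]
Therefore, locally uniformly in $\zeta>-1$,
\begin{equation}\label{eq:Z}
Z(\kappa^2\zeta/2)=\kappa\mathcal I(\zeta)+\kappa^{-1}\mathcal J(\zeta)+O(\kappa^{-2}).
\end{equation}

\textbf{Step 2. A local limit theorem.} Take $j$ and $\zeta$ as in the theorem, and $s=\kappa^2\zeta/2$. Then $j\asymp\kappa$, $\zeta$ is bounded away from zero, and $s>-\mu_0$ by Lemma~\ref{lem:ground}. Tilt the law of $S_j$ by $\ee^{-sS_j}$, and put $\varsigma^2=4j|\mathcal I''(\zeta)|/\kappa^3\asymp\kappa^{-2}$. By \eqref{eq:Z} and the choice of $\zeta$, for each fixed real $\theta$ the tilted expectation satisfies
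\[
\log\widetilde\E\,\ee^{-\theta(S_j-T)/\varsigma}=\frac{\theta T}\varsigma-j\big(Z(s+\theta/\varsigma)-Z(s)\big)=\frac{\theta^2}2+O(\kappa^{-1}).
\]
Thus $(S_j-T)/\varsigma$ is asymptotically standard normal under the tilted law. Under this law $S_j$ is distributed as $\sum_n\Gamma_n/(\mu_n+s)$, so its density $\tilde p$ is log-concave. Log-concave densities that converge weakly to a continuous density converge uniformly \cite[Proposition~2]{CS}. Since $|s|\varsigma\to\infty$, it follows that
\[
\ee^{sT-jZ(s)}\int_0^\infty u\,\ee^{-|s|u}\,\tilde p(T\mp u)\dd u\sim\frac{\ee^{sT-jZ(s)}}{s^2\varsigma\sqrt{2\pi}}.
\]
The left side equals $m_j$ if $\zeta>0$ and the upper sign is taken. It equals $\bar m_j$ if $\zeta<0$ and the lower sign is taken. By \eqref{eq:renewal},
\[
\Prob(N=k)=\frac\kappa\pi(m_{k-1}-2m_k+m_{k+1})=\frac\kappa\pi(\bar m_{k+1}-2\bar m_k+\bar m_{k-1}).
\]
If $\zeta>0$, then $m_i\le\ee^{sT-iZ(s)}/s$ for every $i$, and $Z(s)\ge c\kappa$. So the term $m_{k-1}=m_j$ dominates. If $\zeta<0$, then $\bar m_i\le\ee^{sT-iZ(s)}/|s|$ and $Z(s)\le-c\kappa$, so $\bar m_{k+1}=\bar m_j$ dominates. Inserting \eqref{eq:Z} proves the theorem.
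\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
\textbf{Step 1. An exact formula.} Let $G(\lambda)=\frac12\E[N(N-1)]$. By stationarity, the distributional second derivative of $G$ on $(0,\infty)$ is the reduced second factorial moment measure. By \eqref{eq:renewal}, $G=(\kappa/\pi)\sum_{k\ge1}m_k$. Summing \eqref{eq:inversion} gives, for any $s_0>0$,
\begin{equation}\label{eq:G}
\mathcal R_\tau=4\pi^2G'',\qquad
G(\lambda)=\frac\kappa\pi\cdot\frac1{2\pi\ii}\int_{\Re s=s_0}\frac{\ee^{sT}\dd s}{s^2\big(D(s,\kappa)-1\big)}.
\end{equation}
For $\kappa$ in a small complex neighbourhood of a positive number and $s_0$ large, \eqref{eq:small} gives $|D|\ge2$ on the contour. Hence $G$ is real analytic, and so is $\mathcal R_\tau$.

\textbf{Step 2. Small distances.} Choose $s_0$ as in Section~\ref{sec:cluster}, with $k=1$. Estimate \eqref{eq:small} holds on a disc of radius $c\kappa$ around $\kappa$. Cauchy's inequalities therefore give $\kappa\partial_\kappa\log D=-2\nu+O(1)$ and $\kappa^2\partial_\kappa^2\log D=O(|\nu|)$. Since $|D|\ge\ee^{|\nu|}$ on the contour,
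\[
\partial_\kappa^2\frac\kappa{D-1}=\frac{4\nu^2}{\kappa D}\big(1+O(w^{-1})\big).
\]
Lemma~\ref{lem:saddle} with $d=2$ now gives
\[
\mathcal R_\tau(\lambda)=\frac{16\pi}{\tau^2\kappa}\cdot\frac{4\,\ee^{\Phi(\nu_0)-\tau/16}}{\nu_0\sqrt{\pi\tau}}\big(1+O(w^{-1})\big).
\]
With $\kappa=4\nu_0\ee^{-w}$ and $\nu_0=4w/\tau$, this is the stated formula.

\textbf{Step 3. The roots of $D=1$.} From now on $\kappa$ is complex, with $|\Im\kappa|\le1$ and $\Re\kappa$ large. For $|s|\le2|\kappa|^{5/3}$, the right side of
\[
v(x)=\frac s\kappa-\int_0^\infty\frac{\ee^{-2\kappa t}\,v(x-t)^2}{1+(x-t)^2}\dd t
\]
defines a contraction of the ball $\|v\|_\infty\le2|s/\kappa|$. Its fixed point solves \eqref{eq:riccati}. We substitute $v^2=s^2/\kappa^2+O(|s|^3/|\kappa|^4)$ on the right and use
\[
\int_\R\frac{\mathrm dx}{(1+x^2)(1+(x-t)^2)}=\frac{2\pi}{4+t^2}.
\]
This yields
\begin{equation}\label{eq:Zsmall}
Z(s)=\frac{\pi s}\kappa-\frac{\pi s^2}{4\kappa^3}+O\Big(\frac{|s|^2+|s|^3}{|\kappa|^5}\Big).
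\end{equation}
On the disc $|s|\le|\kappa|^{5/3}$ we thus have $Z'(s)=(\pi/\kappa)(1+O(|s|/|\kappa|^2))$, and $Z$ is injective there. The roots of $D=1$ in this disc are the points $z_n=Z^{-1}(2\pi\ii n)$. They include those with $|n|\le|\kappa|^{2/3}/3$, and \eqref{eq:Zsmall} gives
\begin{equation}\label{eq:poles}
z_n=2\ii\kappa n-n^2+O(|n|^3/|\kappa|).
\end{equation}
In particular $\Re z_n\le3/2$, and only $O(\log|\kappa|)$ of these roots have real part above $-3\log^2|\kappa|$. Choose $M\in[\log^2|\kappa|,2\log^2|\kappa|]$ such that the line $\Re s=-M$ is at distance at least two from all of them.

\textbf{Step 4. Large distances.} Consider the rectangle $-M\le\Re s\le2$, $|\Im s|\le\frac12|\kappa|^{5/3}$. On its left side $|D-1|\ge c/|\kappa|$, by the choice of $M$ and the estimate for $Z'$. On its horizontal sides \eqref{eq:Zsmall} gives $\log|D|\ge c|\kappa|^{1/3}$.

The latter bound also holds on the part of the line $\Re s=2$ outside the rectangle. Indeed, there $q=|\nu/\kappa|^2\ge|\kappa|^{-1/3}$. The integral in Lemma~\ref{lem:LG} satisfies
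\[
I=\kappa\int_\R\big(\sqrt{1+z}-1\big)\dd x,\qquad
\partial_\kappa I=\int_\R\Big(\frac1{\sqrt{1+z}}-1\Big)\dd x,\qquad z=\frac{\nu^2}{\kappa^2\Delta}.
\]
For real $\kappa$ we have $\Re z\ge0$, hence $\Re\sqrt{1+z}-1\ge c\min(|z|^2,1)$ and $\Re I\ge c\kappa\min(q^2,\sqrt q)$. Throughout the strip, $|\partial_\kappa I|\le C\min(q,\sqrt q)$. Together these estimates give $\Re I\ge c|\kappa|^{1/3}$, as claimed.

Consequently, the integral \eqref{eq:G} with $s_0=2$ continues $G$ holomorphically to these values of $\kappa$. Up to an error $O(|\kappa|^{-1})$, $G$ equals $\kappa/\pi$ times the sum of the residues in the rectangle. At $s=0$ we use \eqref{eq:Zsmall} and $(\ee^Z-1)^{-1}=Z^{-1}-\frac12+\frac Z{12}+O(Z^3)$. At $z_n\ne0$ the residue is $\ee^{z_nT}/(z_n^2Z'(z_n))$, which we evaluate by \eqref{eq:poles}. With $\lambda=\tau\kappa$, the result is
\[
G(\lambda)=\frac{\lambda^2}{8\pi^2}-\frac\lambda{4\pi}+\frac\tau{8\pi^2}+\frac1{12}
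-\sum_{n\ne0}\frac{\ee^{\ii n\lambda-\tau n^2/2}}{4\pi^2n^2}+O(|\lambda|^{-1}),
\]
uniformly for $|\Im\lambda|\le\tau$. By Cauchy's inequalities we may differentiate this expansion twice on the real axis. This gives $\mathcal R_\tau(\lambda)=\vartheta_\tau(\lambda)+O(\lambda^{-1})$.
\end{proof}

\end{document}
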